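# The Jacobian module of a disentanglement via one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández de Bobadilla, Nuño-Ballesteros and Peñafort-Sanchis attached a module $M(f)$ to a germ $f:(\mathbb C^n,S)\to(\mathbb C^{n+1},0)$. They proved that in the nice dimensions $\dim M(f)\ge\mu_I(f)$, with equality exactly when a relative version of $M(f)$ is Cohen–Macaulay. The hard step is that the relative module specialises to $M(f)$. We deduce this from one short exact sequence, proved with the chain rule and Riemann's extension theorem. No structure theorem for conductors, Fitting ideals or determinantal rings is needed.

## 1. The theorem

Let $n\ge2$, let $S$ be finite, and let $f:(\mathbb C^n,S)\to(\mathbb C^{n+1},0)$ be $\mathscr A$-finite, that is,
$$\operatorname{codim}f:=\dim_{\mathbb C}\frac{\theta(f)}{tf(\theta_n)+\omega f(\theta_{n+1})}<\infty .$$
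Here $\theta(f)$ is the module of vector fields along $f$, $tf(\xi)=df\cdot\xi$ and $\omega f(\eta)=\eta\circ f$. A germ is *stable* if this codimension is zero.

Fix a reduced equation $g$ of the image of $f$. An unfolding $F(u,x)=(u,f_u(x))$, with $u\in\mathbb C^r$, always comes with a reduced equation $G(u,y)=g_u(y)$ of its image such that $g_0=g$. Put
$$R=\mathcal O_{r+n+1},\qquad A=\mathcal O_{\mathbb C^{r+n},\,0\times S},\qquad J=\Big(\frac{\partial G}{\partial y_1},\dots,\frac{\partial G}{\partial y_{n+1}}\Big)\subset R,$$
$$P=\{h\in R: h\circ F\in JA\},\qquad M_y(F)=P/J .$$
The case $r=0$ defines $M(f)$. We check after Lemma 1 that these are the modules of [FNP].

Let $X_u$ be the image of $f_u$ in a small ball. For $p\in X_u$, let $M(f_u)_p$ be the module of the multigerm of $f_u$ over $p$, with equation $g_u$. The image Milnor number $\mu_I(f)$ and ($C^0$-)stabilisations are recalled in §2. If $F$ is a stable unfolding or a $C^0$-stabilisation, put
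$$\alpha(F)=\sum_{p\in X_u}\dim M(f_u)_p\qquad(u\text{ generic}).$$
The proof shows that this generic value exists when $\dim M(f)<\infty$. Let $\alpha(f)$ be the least value of $\alpha(F)$ over stable unfoldings.

We say that we are in the *nice case* if $(n,n+1)$ are nice dimensions in Mather's sense, or if $f$ has corank at most one. The zero module counts as Cohen–Macaulay of any dimension.

**Theorem.** *Let $m=\dim_{\mathbb C}M(f)$.*

**(A)** *Suppose $m<\infty$, and let $F$ be a stable unfolding or a $C^0$-stabilisation, with $r$ parameters. Then $m\ge\alpha(F)+\mu_I(f)$. Equality is equivalent to each of the following conditions:*

- *$M_y(F)$ is Cohen–Macaulay of dimension $r$;*
- *the Jacobian algebra $R/J$ is flat over $\mathcal O_r$.*

*When they hold, we say that $F$ is CM.*

**(B)** *In the nice case $m$ is finite, and $\alpha(F)=0$ for every stable unfolding and every stabilisation. Hence*
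$$\dim M(f)\ge\mu_I(f).$$
*Equality holds if and only if some stable unfolding or stabilisation is CM, and then all of them are.*

**(C)** *In any dimension, if $m<\infty$, the following are equivalent:*

1. *$m=\alpha(f)+\mu_I(f)$;*
2. *some stable unfolding $F$ with $\alpha(F)=\alpha(f)$ is CM;*
3. *every stable unfolding is CM;*
4. *every $C^0$-stabilisation is CM.*

**(D)** *In the nice case, if some stable unfolding is CM, then $f$ satisfies Mond's conjecture: $\operatorname{codim}f\le\mu_I(f)$, with equality if $f$ is weighted homogeneous. For weighted homogeneous $f$ the converse holds.*

Part (B) contains the main result announced in [FNP]. Parts (A)–(C) correspond to their Corollary 6.3 and the nine conditions of their Theorem 6.5. Part (D) is their Theorem 6.7.

One definition differs. In [FNP], $\alpha(f)$ is defined as $\alpha(F)$ for an arbitrary stable unfolding, so their statement presupposes that this number is independent of $F$. Under that presupposition, the proviso in (C2) is automatic and (C) is exactly their statement. In the nice case we prove the independence. Outside it we neither use nor prove it, and §5 explains why the argument given for it in [FNP] is incomplete.

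### Previous work and what is new

The only earlier proof I know is that of [FNP]. The extension to maps on complete intersections in [FN] reuses it. The method is adapted to wave fronts in [MNO]. Rimányi [Ri] quotes the results of [FNP] in his proof of Mond's conjecture for corank-one germs $(\mathbb C^3,0)\to(\mathbb C^4,0)$.

The core of [FNP] is the specialisation theorem $M_y(F)/(u)M_y(F)\cong M(f)$. Its proof rests on three structural results:

- Piene's formula for a generator of the conductor [Pi];
- the Mond–Pellikaan theorem that the conductor comes from a Fitting ideal with determinantal quotient [MP];
- the Cohen–Macaulay property of the determinantal ramification scheme.

From these, base change is proved for four auxiliary modules and then for $M_y(F)$. Mond's formula for $\operatorname{codim}f$ [Mo, Prop. 2.1] is a further input.

Here all of this is replaced by the exact sequence
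$$0\to R\to P\to\operatorname{coker}(df_u)\to0 .$$
Its outer terms visibly commute with setting $u=0$, so its middle term does too. The same sequence gives Mond's formula and the statement about $R/J$.

The new point is this use of the sequence in families. Its ingredients have a history. The inclusion of the Jacobian ideal in the conductor is classical. Evaluating $dg$ on vector fields along $f$ is Mond's idea [Mo], and deformations of a map and of its image are compared by de Jong and van Straten [JS]. The description $P/J$ appears in [FNP, Prop. 5.1] as a computational device. The final count follows [FNP], on the model of [DM]. No result of [FNP] is assumed.

## 2. Background

We use textbook commutative algebra [Mat] and complex analytic geometry [GR]. From singularity theory we use three classical facts, which the original proof also uses. See [MN] for an exposition.

**(T1) Mather–Gaffney.** An $\mathscr A$-finite germ $f$ is finite, has a stable unfolding, and is stable over a punctured neighbourhood of $0$. A stable germ $\mathbb C^n\to\mathbb C^{n+1}$ is generically one-to-one and is an immersion outside a set of codimension at least two. Any unfolding of a stable germ is stable. In the nice dimensions, and in corank at most one, stable multigerms are weighted homogeneous in suitable coordinates [Ma, MN].

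**(T2) The definition of $\mu_I$** [Mo]. A map is *$C^0$-stable* if it is multitransverse to Mather's canonical stratification. Stable maps are $C^0$-stable. A *($C^0$-)stabilisation* is a one-parameter unfolding in which $f_u$ is locally ($C^0$-)stable for $u\ne0$. In a stable unfolding, $f_u$ is $C^0$-stable for $u$ outside a proper analytic subset; in the nice case it is locally stable there. Whenever $f_u$ is $C^0$-stable, the Betti number $b_n(X_u)$ has the same value, called $\mu_I(f)$.

**(T3) Siersma's count** [Si], as applied in [Mo]. Let $F$ unfold an $\mathscr A$-finite germ, let $B$ be a small Milnor ball, and let $u$ be sufficiently small. If the critical points of $g_u$ in $B\setminus X_u$ are isolated, then $X_u$ is homotopy equivalent to a wedge of $n$-spheres, and
$$b_n(X_u)=\sum_{p\in B\setminus X_u}\dim\mathcal O_{B,p}/J(g_u).$$

### Equations of images

For a finite germ $f$, let $\Sigma$ be its non-immersive locus. Let $D$ be the set of target points whose fibre has length at least two. Both sets are analytic. By (T1), and because $n\ge2$, our germ satisfies
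$$f\text{ is finite},\qquad \dim\Sigma\le n-2,\qquad \dim D\le n-1. \tag{$*$}$$

For an unfolding $F$, the slices of $\Sigma(F)$ and $D(F)$ at $u$ are $\Sigma(f_u)$ and $D(f_u)$. By semicontinuity of fibre dimension, $(*)$ passes to all nearby multigerms of the maps $f_u$. It also passes to $F$ itself, with $r+n$ in place of $n$.

Over an image point outside $D(F)$, the map $F$ is an embedding and its image is transverse to the slice $u=\text{const}$. So a reduced equation $G$ satisfies $d_yG\ne0$ at that point. These points are dense in each $X_u$, so each $g_u$ is reduced. Multiplying $G$ by a unit, we obtain:

> **(E)** If a germ satisfies $(*)$, every reduced equation of its image extends to a reduced equation of the image of any unfolding.

## 3. The exact sequence

In this section $f$ is any germ satisfying $(*)$, and $F$ is any unfolding of it. Let $df_u$ be the $(n+1)\times n$ matrix of derivatives with respect to $x$. Define
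$$N=A^{n+1}/df_u(A^n),\qquad \delta:A^{n+1}\to A,\quad \delta(v)=\sum_j v_j\cdot\Big(\frac{\partial G}{\partial y_j}\circ F\Big).$$
The image of $\delta$ is $JA$.

**Lemma 1.** *We have $JA\subset F^*R$ and $\ker\delta=df_u(A^n)$. Consequently there is an exact sequence of $R$-modules*
$$0\longrightarrow R\xrightarrow{\ \cdot G\ }P\xrightarrow{\ \sigma\ }N\longrightarrow0, \tag{1}$$
*where $\sigma(h)=[v]$ whenever $h\circ F=\delta(v)$.*

*Proof.* Given $v\in A^{n+1}$, unfold $F$ by
$$(s,u,x)\mapsto(s,\,u,\,f_u(x)+s\,v(u,x)).$$
By (E), the image has an equation $H(s,u,y)$ with $H(0,u,y)=G$. Differentiating $H(s,u,f_u+sv)=0$ at $s=0$ gives
$$\delta(v)=-\frac{\partial H}{\partial s}\Big|_{s=0}\circ F\ \in F^*R .$$
This proves the first claim.

Differentiating $G(u,f_u(x))=0$ with respect to $x$ gives $df_u(A^n)\subset\ker\delta$.

Conversely, let $\delta(v)=0$. On the dense complement of $F^{-1}(D(F))$, the matrix $df_u$ has rank $n$ and the covector $d_yG\circ F$ is nonzero. There the kernel of the covector equals the image of the matrix. Hence $\det(df_u\,|\,v)=0$ on a dense set, and so everywhere.

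Outside $\Sigma(F)$ we therefore have $v=df_u\cdot\xi$ for a unique $\xi$, which is holomorphic by Cramer's rule. Since $\Sigma(F)$ has codimension at least two, $\xi$ extends holomorphically by Riemann's second extension theorem. Thus $v\in df_u(A^n)$.

By the first claim, $F^*$ maps $P$ onto $JA$. Its kernel is $(G)$, because $G$ is reduced. By the second claim, $\delta$ induces $N\cong JA$. This gives (1). ∎

In [FNP], $M_y(F)$ is defined as the kernel of $(F^*)^{-1}(C)/J\to C/JA$, where the conductor $C$ is the largest ideal of $A$ contained in $F^*R$. Lemma 1 gives $JA\subset C$, so that kernel is $P/J$. The two definitions therefore agree.

Let $\mathfrak m=(u_1,\dots,u_r)\subset\mathcal O_r$. Write $R_0,J_0,P_0,N_0$ for the objects attached to $f$ itself.

**Corollary 2.** *Setting $u=0$ induces $M_y(F)/\mathfrak mM_y(F)\cong M(f)$. Moreover, $M_y(F)$ is flat over $\mathcal O_r$ if and only if $R/J$ is.*

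*Proof.* An identity $h\circ F=\delta(v)$ restricts at $u=0$ to the corresponding identity for $f$. So (1) gives a commutative diagram with exact rows:
$$
\begin{array}{ccccccccc}
 & & R/\mathfrak mR&\to&P/\mathfrak mP&\to&N/\mathfrak mN&\to&0\\
 & & \downarrow& &\downarrow& &\downarrow\\
0&\to&R_0&\to&P_0&\to&N_0&\to&0 .
\end{array}
$$
The left vertical map is an isomorphism. So is the right one, since both of its terms are the cokernel of the matrix $df$. By the snake lemma, $P/\mathfrak mP\cong P_0$. As $J$ maps onto $J_0$, the first assertion follows.

In particular, $P/\mathfrak mP\to R/\mathfrak mR$ is injective. Since $R$ is flat over $\mathcal O_r$, this says that $\operatorname{Tor}_1^{\mathcal O_r}(R/P,\mathbb C)=0$. By the local flatness criterion [Mat, Thm. 22.3], $R/P$ is flat. The second assertion now follows from the exact sequence $0\to P/J\to R/J\to R/P\to0$. ∎

**Corollary 3.** *We have*
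$$\dim M(f)=\operatorname{codim}f+\dim\frac{J(g)+(g)}{J(g)} .$$
*The last term vanishes if $f$ is weighted homogeneous in suitable coordinates.*

*Proof.* For $r=0$, sequence (1) identifies $P_0/(g)$ with $\theta(f)/tf(\theta_n)$. It sends $\sum\eta_j\,\partial g/\partial y_j$ to the class of $\omega f(\eta)$. Hence $P_0/(J(g)+(g))$ has dimension $\operatorname{codim}f$, which gives the formula.

If $f$ is weighted homogeneous, then $g=eg'$, with $e$ a unit and $g'$ weighted homogeneous of degree $d>0$. The Euler field $\chi$ satisfies $\chi(g)=(d+\chi(e)/e)\,g$. The factor in parentheses is a unit, because $\chi$ vanishes at $0$. So $g\in J(g)$. ∎

## 4. Proof of the theorem

**(A)** We show that $m$ is the minimal number of generators of the $\mathcal O_r$-module $M=M_y(F)$, and that $\alpha(F)+\mu_I(f)$ is its rank.

By Corollary 2, $\dim M/\mathfrak mM=m<\infty$. By the Weierstrass finiteness theorem and Nakayama's lemma, $M$ is a finite $\mathcal O_r$-module, minimally generated by $m$ elements.

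To find the rank, take a finite representative $F:W\to T\times B$. Then $M$ is the stalk at the origin of the coherent sheaf
$$\mathcal M=\ker\big(\mathcal O_{T\times B}/J\longrightarrow F_*(\mathcal O_W/J\mathcal O_W)\big).$$
Since $m<\infty$, its support meets $\{u=0\}$ at most in the origin once $B$ is small. After shrinking $T$, the projection $\pi:T\times B\to T$ is finite on this support. So $\mathcal E=\pi_*\mathcal M$ is coherent, with stalk $M$ at $0$.

The fibre $\mathcal E(u)=\mathcal E_u/\mathfrak m_u\mathcal E_u$ is the direct sum, over $p\in B$, of the spaces $\mathcal M_{(u,p)}/\mathfrak m_u\mathcal M_{(u,p)}$. There are two kinds of summand.

- If $p\in X_u$, the summand is $M(f_u)_p$, by Corollary 2 applied to the germ of $F$ over $(u,p)$.
- If $p\notin X_u$, the target of the map defining $\mathcal M$ has zero stalk. The summand is then $\mathcal O_{B,p}/J(g_u)$.

All summands are finite-dimensional, so the critical points of $g_u$ off $X_u$ are isolated. Now (T3) gives
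$$\dim\mathcal E(u)=\sum_{p\in X_u}\dim M(f_u)_p+b_n(X_u). \tag{2}$$
Outside a proper analytic subset of $T$, the left side is the rank of $M$, and $b_n(X_u)=\mu_I(f)$ by (T2). Thus $\alpha(F)$ is well defined, and
$$\operatorname{rank}M=\alpha(F)+\mu_I(f).$$

The kernel of a minimal surjection $\mathcal O_r^m\to M$ is torsion-free of rank $m-\operatorname{rank}M$. Hence $m\ge\operatorname{rank}M$, with equality exactly when $M$ is free.

A finite $\mathcal O_r$-module is free if and only if it is Cohen–Macaulay of dimension $r$, by the Auslander–Buchsbaum formula [Mat, Thm. 19.1]. Here the depth and dimension of $M$ are the same over $R$ and over $\mathcal O_r$, because $M$ is finite over both. Finally, $M$ is free if and only if it is flat, and by Corollary 2 this is equivalent to flatness of $R/J$.

**(B)** By (T1) and Corollary 3, the module of a stable multigerm vanishes in the nice case. For a stable unfolding or a stabilisation, the generic $f_u$ is locally stable, so $\alpha(F)=0$.

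For the same reason, the sheaf $\mathcal M$ with $r=0$ vanishes on $X_0\setminus\{0\}$. It also vanishes off $X_0$, since near $0$ all critical points of $g$ lie in $g^{-1}(0)$. So it is supported at most at $0$, and $m<\infty$.

Now apply (A). The condition $m=\mu_I(f)$ does not involve $F$, so if one such $F$ is CM, all of them are.

**(C)** If (C1) holds, then for every stable unfolding $F$,
$$m\ge\alpha(F)+\mu_I(f)\ge\alpha(f)+\mu_I(f)=m ,$$
so (C3) holds by (A). Clearly (C3) implies (C2), and (C2) implies (C1) by (A).

To compare (C3) and (C4), note that by formula (2) the number $\dim\mathcal E(u)$ depends only on the pair $(f_u,g_u)$ over $B$. It is therefore unchanged when an unfolding is restricted to a line through $0$ and $u$.

Assume (C3), and let $(t,f_t)$ be a $C^0$-stabilisation. Take any stable unfolding $(w,h_w)$ of $f$. Then $(t,w,f_t+h_w-f)$ unfolds a stable germ, so it is stable. By (E), we may choose its equation to extend the given one on $w=0$. Its sheaf $\mathcal E$ is free of rank $m$ near $0$, so $\dim\mathcal E(t,0)=m$. Hence the module of the $C^0$-stabilisation has rank $m$, which gives (C4).

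Assume (C4), and let $F$ be a stable unfolding. If $r=0$ there is nothing to prove. Otherwise choose a line through $0$ on which, for small $u\ne0$, the map $f_u$ is $C^0$-stable and $\dim\mathcal E(u)=\operatorname{rank}M_y(F)$. This is possible because the excluded parameters lie in a proper analytic subset. The restriction of $F$ to the line is a $C^0$-stabilisation whose module has the same rank as $M_y(F)$. By (C4) this rank is $m$, so $F$ is CM.

**(D)** By Corollary 3, $\operatorname{codim}f\le m$, with equality if $f$ is weighted homogeneous. By (B), a stable unfolding is CM exactly when $m=\mu_I(f)$. Both assertions follow. ∎

## 5. Two remarks on the statement

Neither remark is used in the proof.

**The standing hypotheses.** Theorem 6.5 of [FNP] leaves $\mathscr A$-finiteness and $n\ge2$ implicit. The first is part of the definition of $\mu_I$. The second cannot be dropped. For the cusp $t\mapsto(t^2,t^3)$, with $g=y_2^2-y_1^3$, we have $JA=(t^3)$ and $P=(y_1^2,y_2)=J$. So $M(f)=0$, whereas $\mu_I(f)=1$.

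**Why $\alpha(f)$ is defined as a minimum.** To show that $\alpha(F)$ is independent of the stable unfolding, [FNP, Remark 6.4] enlarges a stable unfolding by new parameters $v$ and assumes, by stability, that the result is constant in $v$. But $M_y(F)$ depends on the projection to the parameter space, and the trivialisation need not respect that projection. For example, take
$$f_{u,v}(x,z)=\big(x,\ z^2,\ z^3+(x^3+vx+u)z\big).$$
At $v=0$ this is a stable unfolding with parameter $u$, being equivalent to a cross-cap times a line. The map $f_{u,v}$ is unstable exactly when $4v^3+27u^2=0$. This gives one value of $u$ for $v=0$ and two for $v\ne0$. So the family is not constant in $v$ as a family of unfoldings.

The example invalidates that step, but does not disprove the independence, which I leave open outside the nice case. With the minimum, (C) holds unconditionally, and it is the statement of [FNP] whenever their $\alpha(f)$ is well defined.
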